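\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\E{\mathscr{E}}
\def\K{\mathscr{K}}
\def\F{\mathscr{F}}
\def\CC{\mathscr{C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{Finite spectral rigidity of ellipses among convex domains and Mather's beta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fierobe proved Bialy's conjecture that two values of Mather's beta function distinguish an ellipse from all other ellipses. We remove the assumption that the competing domain is an ellipse. We prove that an ellipse is determined, among all smooth strongly convex domains, by the values of its beta function at finitely many rationals together with finitely many Taylor coefficients at $0$. For a non-circular ellipse, finitely many values alone suffice locally, with a stability estimate, and also within any bounded family of smooth domains. Without such a bound, we show that finitely many values and the perimeter never suffice.
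\end{abstract}

\section{Introduction}

Kac's problem \cite{Kac} of recovering a domain from its Laplace spectrum has a counterpart for billiards, in which eigenvalues are replaced by perimeters of periodic orbits. In this paper all domains are planar, bounded and \textit{strongly convex}: the support function $h=h_\Omega$ is at least $\CC^2$-smooth, and the radius of curvature $\varrho=h+h''$ is positive. If $L_{p/q}$ is the largest perimeter of a periodic orbit with $q$ bounces and winding number $p$, the formula
\[
\beta_\Omega(p/q)=-L_{p/q}/q
\]
extends to a continuous convex function on $[0,1/2]$, Mather's beta function. For smooth domains it has a Taylor expansion at $0$ starting with $-|\partial\Omega|\rho$. Its coefficients are equivalent to the Marvizi--Melrose invariants \cite{MM,Siburg}.

Two numbers read from $\beta_\Omega$ suffice to recognize a disk among all domains. One can use the first two non-zero Taylor coefficients \cite{Siburg,Sor}, or the perimeter and the value at one rational in $(0,1/2)$ \cite{BBS}. For ellipses, the following result answers a question of Bialy \cite{Bialy}.

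\begin{known}[Fierobe \cite{Fierobe}]
\label{thm:fierobe}
Two ellipses whose beta functions agree at two distinct points of $(0,1/2]$ are isometric. Moreover, for $\rho\in(0,1/2]$ and among ellipses of a given perimeter, $\beta_\E(\rho)$ is a strictly decreasing function of the eccentricity.
\end{known}

When the competing domain is arbitrary, the results in the literature use infinitely many values. The whole beta function determines an ellipse among nearby domains \cite{ADK,KS}. Koval \cite{Koval} and Huang \cite{Huang} reduced the range of rotation numbers needed, down to any open interval for a non-circular ellipse. Globally, the interval $(0,1/4]$ suffices among centrally symmetric domains \cite{Bialy,BM}. Any interval $(0,\rho_*)$ suffices among smooth domains, by the recent proof \cite{OpenAI} of Birkhoff's conjecture near the boundary. All these arguments go through invariant curves, which are obtained from the differentiability of $\beta_\Omega$. Finitely many values give no access to differentiability, and it is suggested in \cite{Fierobe} that finite determination should fail for general domains.
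\vspace{0.2cm}

We show that finitely many numbers do determine an ellipse among all smooth domains. Throughout, $\K$ is a family of non-circular ellipses whose semi-axes $(a,b)$ range over a compact subset of $\{a>b>0\}$. It may consist of a single ellipse.

\begin{theorem}
\label{thm:global}
Given $\K$ and $\rho_*\in(0,1/2)$, there are a finite set $\F\subset\Q\cap(0,\rho_*)$ and an integer $n$ with the following property. If $\E\in\K$ and $\Omega$ is any $\CC^\infty$-smooth strongly convex domain such that
\[
\beta_\Omega=\beta_\E\ \text{ on }\F
\qquad\text{and}\qquad
\beta_\Omega(\rho)-\beta_\E(\rho)=O(\rho^n)\ \text{ as }\rho\to0,
\]
then $\Omega$ is isometric to $\E$.
\end{theorem}

The data are thus the lengths of finitely many periodic orbits and finitely many Marvizi--Melrose invariants. No symmetry, integrability or closeness to $\E$ is assumed.

Near $\E$, values alone are enough, and they can be taken in any interval. Let $d(\Omega,\E)$ be the infimum of $\|h_{\Omega'}-h_\E\|_{\CC^4}$ over the isometric copies $\Omega'$ of $\Omega$.

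\begin{theorem}
\label{thm:local}
Given $\K$ and a non-empty open interval $I\subset(0,1/2)$, there are rationals $\rho_1,\dots,\rho_N\in I$, irrationals $\rho_1',\dots,\rho_N'\in I$, an integer $r$ and $\eps,C>0$ with the following property. If $\E\in\K$ and $\|h_\Omega-h_\E\|_{\CC^r}<\eps$, then $\Delta=\beta_\Omega-\beta_\E$ satisfies
\[
d(\Omega,\E)^2\le C\Big(|\Delta(\rho_1)|+|\Delta(\rho_2)|+\sum_{j=1}^N\big(\Delta(\rho_j')-\Delta(\rho_j)\big)\Big).
\]
In particular, if $\beta_\Omega=\beta_\E$ at these $2N$ points, then $\Omega$ is isometric to $\E$.
\end{theorem}

The idea is that the value at a rational $\rho$ bounds from above the \textit{maximum} of the sums of the deformation along the periodic orbits of $\E$. The value at a nearby irrational almost bounds their \textit{mean} from below. These sums are therefore almost constant, and we show that finitely many of them control the whole deformation in a weak norm.

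\begin{corollary}
\label{cor:max}
Among domains with the same values at $\rho_1$ and $\rho_2$, each $\E\in\K$ is a strict local $\CC^r$-maximizer, up to isometries, of
$\Omega\mapsto\sum_j\big(\beta_\Omega(\rho_j)-\beta_\Omega(\rho_j')\big)$.
\end{corollary}

This is immediate from Theorem \ref{thm:local}. By contrast, a non-circular ellipse never locally maximizes a single value at fixed perimeter \cite{Fierobe}.

A family of smooth domains is called \textit{bounded} if $\log\varrho$ is bounded in $\CC^j$ over the family, for every $j$.

\begin{corollary}
\label{cor:bounded}
Given $\K$, $\rho_*\in(0,1/2)$ and a bounded family $\mathscr S$, there is a finite set $S\subset(0,\rho_*)$ such that $\Omega\in\mathscr S$ and $\E\in\K$ are isometric whenever $\beta_\Omega=\beta_\E$ on $S$.
\end{corollary}

One would like to drop both the Taylor coefficients in Theorem \ref{thm:global} and the bound in Corollary \ref{cor:bounded}. This is impossible.

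\begin{theorem}
\label{thm:flexible}
Let $\E$ be a non-circular ellipse and let $S\subset(0,1/2]$ be finite. There are analytic strongly convex domains $\Omega$, with $\|h_\Omega-h_\E\|_{\CC^2}$ arbitrarily small, which are not ellipses and satisfy $|\partial\Omega|=|\partial\E|$ and $\beta_\Omega=\beta_\E$ on $S$.
\end{theorem}

Together with \cite{BBS}, this shows that disks are the only ellipses determined among all domains by the perimeter and finitely many values.

\begin{remark}
We use two results from recent preprints, stated below as Theorems \ref{thm:huang} and \ref{thm:birkhoff}. Theorem \ref{thm:global} and Corollary \ref{cor:bounded} use both. Theorem \ref{thm:local} uses only the first, and Theorem \ref{thm:flexible} uses neither.
\end{remark}

\begin{remark}
Our proofs give no explicit bound on the number of values, on $n$ or on $r$. We do not know whether these can be chosen independently of the eccentricity as it tends to $0$ or $1$.
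\end{remark}

\section{Variations of Mather's beta function at an ellipse}

Describe an oriented line by the angle $\varphi$ of its right normal and its signed distance $p$ to the origin. The billiard map is given by $p=-\partial_1L_h$ and $p'=\partial_2L_h$, where \cite[Proposition 3.1]{Bialy}
\[
L_h(\varphi,\varphi')=2h(\psi)\sin\delta,\qquad
\psi=\frac{\varphi+\varphi'}2,\qquad\delta=\frac{\varphi'-\varphi}2\in[0,\pi].
\]
Note that $L_h$ is linear in $h$ and that $\partial_1\partial_2L_h=\frac12\varrho(\psi)\sin\delta$.

A \textit{configuration of type $(p,q)$} is a sequence $(\varphi_i)$ with $0\le\varphi_{i+1}-\varphi_i\le2\pi$ and $\varphi_{i+q}=\varphi_i+2\pi p$. We write $\psi_i,\delta_i$ for the angles attached to $(\varphi_i,\varphi_{i+1})$, and $\langle\cdot\rangle$ for the average over a period. Put $M_h=-\beta_\Omega$. By Aubry--Mather theory (see \cite{BBS,Bialy,Siburg}),
\[
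M_h(p/q)=\max\,\langle L_h\rangle
\]
over configurations of type $(p,q)$, whether or not $p$ and $q$ are coprime. In particular $|M_h-M_{\tilde h}|\le2\|h-\tilde h\|_{\CC^0}$. The function $M_h$ is concave, and $M_h'(0)=|\partial\Omega|=\int_0^{2\pi}h$.

Let $\E$ be an ellipse with semi-axes $a>b$, eccentricity $e$ and support function $h_0$. We parametrize it by $(a\sin y,-b\cos y)$, and regard functions on $\partial\E$ as functions of either $y$ or the normal angle $\psi$. One has
\begin{equation}
\label{eq:h0}
h_0^2=\frac{b^2}{1-e^2\sin^2y},\qquad(\cos\psi,\sin\psi)=h_0\Big(\frac{\sin y}a,-\frac{\cos y}b\Big).
\end{equation}
We recall the classical description of the dynamics \cite{CF,Bialy}; see also \cite[Section 2]{Huang}. For $0<\lambda<b^2$, the confocal ellipse with squared semi-axes $a^2-\lambda$ and $b^2-\lambda$ is a caustic. Set
\[
k=\frac{a^2-b^2}{a^2-\lambda}\in(e^2,1),\qquad F(y,k)=\int_0^y\frac{dt}{\sqrt{1-k\sin^2t}},\qquad K=F(\pi/2,k).
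\]
The rotation number of this caustic is $\rho=F(\arcsin(\sqrt\lambda/b),k)/(2K)$, and $\lambda\mapsto\rho$ is an increasing analytic diffeomorphism onto $(0,1/2)$. Let $T_\rho$ send an impact point to the next one along orbits tangent to the caustic. Then
\[
\Theta_\rho\circ T_\rho=\Theta_\rho+\rho,\qquad\text{where }\ \Theta_\rho(y)=\frac{F(y,k)}{4K}.
\]
The reflection angle of these orbits satisfies $\sin\delta=J_\rho h_0$, with $J_\rho=\sqrt\lambda/(ab)$. We denote by $\varphi\mapsto f_\rho(\varphi)$ the same dynamics acting on the tangent lines to the caustic, and by $P_\rho$ the perimeter of the caustic.

\begin{lemma}
\label{lem:calibration}
For $\rho\in(0,1/2)$ there is $c>0$ such that every configuration of type $(p,q)$ satisfies
\[
\langle L_{h_0}\rangle\le M_{h_0}(\rho)+P_\rho\,(p/q-\rho)-c\langle\xi^2\rangle,\qquad\xi_i=\varphi_{i+1}-f_\rho(\varphi_i).
\]
Periodic orbits tangent to the caustic are maximizing, and $M_{h_0}$ is analytic on $(0,1/2)$.
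\end{lemma}

\begin{proof}
Let $g$ be the support function of the caustic, and $B=L_{h_0}-\int_\varphi^{\varphi'}g$. Both partial derivatives of $B$ vanish on the graph of $f_\rho$, so $B$ equals a constant $Q_\rho$ there. At any other point, $Q_\rho-B$ is the integral of $\partial_1\partial_2L_{h_0}$ over the triangle bounded by the graph and by the horizontal and vertical segments through the point. Hence $B\le Q_\rho-c(\varphi'-f_\rho(\varphi))^2$, and
\[
\langle L_{h_0}\rangle\le Q_\rho+P_\rho\,p/q-c\langle\xi^2\rangle,
\]
with equality on orbits of $f_\rho$. Thus $M_{h_0}(\rho)=Q_\rho+\rho P_\rho$ for rational $\rho$, and for all $\rho$ by continuity.
\end{proof}

For a function $v$ on $\partial\E$ define
\[
\mu_\rho(v)=2J_\rho\int v\,d\Theta_\rho,\qquad
R_\rho v=\frac{2J_\rho}q\sum_{j=0}^{q-1}v\circ T_\rho^j\quad\text{if }\rho=\frac pq\text{ in lowest terms}.
\]
The mean of $R_\rho v$ with respect to $d\Theta_\rho$ is $\mu_\rho(v)$.

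\begin{lemma}
\label{lem:bounds}
Let $h=h_0+u$ be the support function of a domain. Put $v=h_0u$ and $D=M_h-M_{h_0}$.
\begin{enumerate}
\item If $\rho\in(0,1/2)$ is rational, then $D(\rho)\ge\max R_\rho v$.
\item If $\rho\in(0,1/2)$ is badly approximable, then $D(\rho)\le\mu_\rho(v)+C_\rho\|v\|_{\CC^4}^2$, uniformly for $\E\in\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along orbits tangent to the caustic, $L_u=2u\sin\delta=2J_\rho v$. The first claim follows by using these orbits as test configurations, as is done for the disk in \cite{BBS}.

For the second, the Fourier coefficients of $v$ in the variable $\Theta_\rho$ are $O(n^{-4}\|v\|_{\CC^4})$, and $|e^{2\pi in\rho}-1|\ge c/|n|$. So we can solve
\[
L_u(\varphi,f_\rho(\varphi))=\mu_\rho(v)+U(f_\rho(\varphi))-U(\varphi)
\]
with $\|U\|_{\CC^1}\le C\|v\|_{\CC^4}$. Every configuration therefore satisfies $\langle L_u\rangle\le\mu_\rho(v)+C\|v\|_{\CC^4}\langle|\xi|\rangle$. Add the inequality of Lemma \ref{lem:calibration}, maximize over $\xi$, and let $p/q\to\rho$.
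\end{proof}

\section{Expansion along periodic orbits}

Fix $\E$ and a non-empty open interval $I\subset(0,1/2)$. Let $\mathscr Q$ be the set of rationals in $I$ with odd denominator. Put
\[
\ell_\rho(y)=-\tfrac12\log(1-k\sin^2y),
\]
which is $\log\Theta_\rho'$ up to an additive constant. This section proves the following statement.

\begin{proposition}
\label{prop:expansion}
There are a smooth function $W$ on $\R/2\pi\Z$ and a finite subset of $\mathscr Q$ such that, for each $y$, some $\rho=p/q$ in this subset satisfies
\[
(W+\ell_\rho)(T_\rho^jy)<(W+\ell_\rho)(y),\qquad0<j<q.
\]
Equivalently, $(T_\rho^j)'(y)>1$ for $0<j<q$ in the coordinate $x$ given by $dx=e^{-W}dy$.
\end{proposition}

The difficulty comes from orbits passing through two almost symmetric points of $\E$. They give rise to the following involutions. For integers $n\ne0$ and $l$, define $\iota_\rho:\R\to\R$ by
\begin{equation}
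\label{eq:iota}
\Theta_\rho(y)+\Theta_\rho(\iota_\rho y)=\frac{n\rho+l}2.
\end{equation}
This map is analytic in $(\rho,y)$, and its fixed point is $y_{n,l}(\rho)=\Theta_\rho^{-1}((n\rho+l)/4)$. The function $y_{n,l}$ is not constant, because $\Theta_\rho=\Theta_0+O(\rho^2)$ as $\rho\to0$. We first show that these involutions violate the hexagonal closure condition of web geometry \cite{BB}.

\begin{lemma}
\label{lem:hexagon}
Let $\rho_0$ be irrational with $0<n\rho_0+l<1$. Then $(\iota_{\sigma_1}\iota_{\sigma_2}\iota_{\sigma_3})^2(y)-y$ does not vanish identically for $y$ near $y_{n,l}(\rho_0)$ and $\sigma_1,\sigma_2,\sigma_3$ near $\rho_0$.
\end{lemma}

\begin{proof}
Suppose it does, and write $\iota_i=\iota_{\sigma_i}$. Products of three involutions can then be reversed, so
$\iota_1\iota_2\iota_3\iota_4=\iota_3\iota_2\iota_1\iota_4=\iota_3\iota_4\iota_1\iota_2$.
Differentiate in $\sigma_1$ at $\sigma_2$ and in $\sigma_3$ at $\sigma_4$. We find that the analytic vector fields $X_\rho=(\partial_\rho\iota_\rho)\circ\iota_\rho$ commute, so any two of them are linearly dependent over $\R$.

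Write \eqref{eq:iota} as $F(y,k)+F(\iota_\rho y,k)=\kappa(k)$, where $\kappa=2K(n\rho+l)$. In terms of Jacobi's functions of parameter $k$, we have $y=\am\zeta$ when $\zeta=F(y,k)$, and $\partial_kF(y,k)=Z(\zeta):=\frac12\int_0^\zeta\sd^2$. Therefore
\[
X_\rho(\am\zeta)=\frac{dk}{d\rho}\,\dn(\zeta)\,V(\zeta),\qquad V(\zeta)=\kappa'(k)-Z(\zeta)-Z(\kappa-\zeta).
\]
The function $V$ is meromorphic, and $2V'(\zeta)=\sd^2(\kappa-\zeta)-\sd^2\zeta$. Since $0<\kappa<2K$, we have $V'(0)\neq0$, so $X_\rho\not\equiv0$.

Now let $k$ correspond to $\rho_0$, and let $K'$ be the complementary complete integral. Continue the fields along the real axis to $\pi/2$, then vertically to the point $y_*=\am\zeta_*$, where $\zeta_*=K+iK'$ and $k\sin^2y_*=1$. For $\rho<\rho_0$, the elliptic integral attached to $\rho$ is holomorphic along this path, endpoint included. So $X_\rho$, and hence $X_{\rho_0}$, is meromorphic near $y_*$.

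About $\zeta_*$, the function $\dn$ is odd and its primitive $\am$ is even. Thus $V$ is odd about $\zeta_*$, and $V'$ is even about $\zeta_*$. As $2\zeta_*$ is a period of the even function $\sd^2$, this means that $\sd^2(\kappa+\zeta)=\sd^2(\kappa-\zeta)$. Taking $\zeta=\kappa$ gives $\sd(2\kappa)=0$, so $\kappa\in K\Z$. This contradicts the irrationality of $n\rho_0+l$.
\end{proof}

Call a function \textit{symmetric} if it is even and $\pi$-periodic in $y$.

\begin{lemma}
\label{lem:nosub}
No symmetric upper semicontinuous function $W:\R/2\pi\Z\to[-\infty,0]$ with $\max W=0$ satisfies
\begin{equation}
\label{eq:sub}
(W+\ell_\rho)(y)\le\max_{0<j<q}(W+\ell_\rho)(T_\rho^jy)\qquad\text{for all $y$ and all }\rho=p/q\in\mathscr Q.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $W$ is such a function.

\textit{Step 1: a base point.} For $\rho<\rho'$, the difference $\ell_{\rho'}-\ell_\rho$ is a strictly increasing function of $\sin^2y$. If $\pi/2$ maximized $W+\ell_\rho$ for some $\rho\in I$, then $\pm\pi/2$ would be the only maximizers for all larger $\rho$. Opposite points do not lie on a common orbit of odd period, so this contradicts \eqref{eq:sub}. Using smaller $\rho$, we see likewise that $0$ is never a maximizer.

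The function $\tau(\rho)=\max(W+\ell_\rho)$ is locally semiconvex, so it has a second order Taylor expansion at almost every point. Choose such a point $\rho_0\in I$ which is irrational and is not a critical point of any $y_{n,l}$; this excludes only countably many points. Let
\[
G=W+\ell_{\rho_0}-\tau(\rho_0),
\]
and choose $y_0\in(0,\pi/2)$ with $G(y_0)=0$. Writing $\dot\ell=\partial_\rho\ell_\rho|_{\rho_0}$, we have $\tau'(\rho_0)=\dot\ell(y_0)$. For small $|t|$ and all $y$, the inequality $W+\ell_{\rho_0+t}\le\tau(\rho_0+t)$ gives
\[
G(y)\le t\big(\dot\ell(y_0)-\dot\ell(y)\big)+Ct^2.
\]
The function $\dot\ell$ has positive derivative on $(0,\pi/2)$. Taking for $t$ a small multiple of $\dot\ell(y)-\dot\ell(y_0)$, we get
\begin{equation}
\label{eq:quadratic}
G(y)\le-c(y-y_0)^2,\qquad y\in[0,\pi/2].
\end{equation}

\textit{Step 2: moving an almost maximal point.} Fix $A\ge0$. For $s>0$, call $\rho=p/q\in\mathscr Q$ \textit{$s$-admissible} if $|\rho-\rho_0|\le s$ and $qs\le\eps_0$. Here $\eps_0>0$ is a small constant depending on $A$. Take such a $\rho$, and a point $y\in[0,\pi/2]$ with $G(y)\ge-As^2$.

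Let $T_\rho^jy$ be given by \eqref{eq:sub}, and let $y'\in[0,\pi/2]$ be its image under a symmetry of $\E$. Then
\begin{equation}
\label{eq:move}
G(y')\ge G(y)+(\ell_\rho-\ell_{\rho_0})(y)-(\ell_\rho-\ell_{\rho_0})(y')\ge-As^2-Cs|y-y'|.
\end{equation}
By \eqref{eq:quadratic}, both $y$ and $y'$ are within $A's$ of $y_0$, and $G(y')\ge-A's^2$, where $A'$ depends on $A$ but not on $s$ or $\rho$.

We have $\Theta_\rho(y')\equiv\pm(\Theta_\rho(y)+j\rho)$ modulo $1/2$. Since $q$ is odd, $j\rho$ is at distance at least $1/(2q)$ from $\frac12\Z$. So the plus sign is impossible when $\eps_0$ is small. With $\alpha=4\Theta_{\rho_0}(y_0)\in(0,1)$, we obtain
\begin{equation}
\label{eq:grid}
\alpha+O(s)=2\Theta_\rho(y)+2\Theta_\rho(y')\in\tfrac1q\Z.
\end{equation}

\textit{Step 3: a resonance.} Let $\|\cdot\|$ denote the distance to $\Z$. Apply \eqref{eq:grid} with $y=y_0$, with $p$ the integer nearest to $q\rho_0$, and with $s=|p/q-\rho_0|$. It shows that $\|q\alpha\|\le C\|q\rho_0\|$ whenever $q$ is odd and $\|q\rho_0\|$ is small. Reducing the fraction $p/q$ does not affect this conclusion.

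Let $\mathcal H\subset(\R/\Z)^2$ be the closed subgroup generated by $2(\rho_0,\alpha)$. The closure of the odd multiples of $(\rho_0,\alpha)$ is a coset of $\mathcal H$ which projects onto the first factor. By the above, its only point with first coordinate $0$ is $(0,0)$. So this coset equals $\mathcal H$, and it is the graph of a continuous endomorphism of $\R/\Z$. Hence
\[
\alpha=n\rho_0+l
\]
for integers $n,l$, and $n\ne0$ because $0<\alpha<1$.

Return to Step 2. The number $n\rho+l$ also belongs to $\frac1q\Z$ and equals $\alpha+O(s)$. After decreasing $\eps_0$, relation \eqref{eq:grid} therefore gives $y'=\iota_\rho y$. In the coordinate $x=\Theta_{\rho_0}(y)-\Theta_{\rho_0}(y_0)$, the first inequality of \eqref{eq:move} reads
\[
G(\iota_\rho x)\ge G(x)+\log|\iota_\rho'(x)|.
\]
Apply this eight times, starting from $x=0$, and use $G\le0$. For some fixed $\eps_0>0$ and every $s>0$, we obtain
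\begin{equation}
\label{eq:word}
|\Phi'(0)|\le1\quad\text{for every product $\Phi$ of eight $\iota_\rho$ with $s$-admissible indices.}
\end{equation}

\textit{Step 4: the contradiction.} Write $\iota_i=\iota_{\rho_0+t_i}$, and let $O_d$ stand for terms of order at least $d$ in $x$ and the $t_i$. Since $y_{n,l}'(\rho_0)\ne0$,
\[
\iota_i(x)=2\gamma t_i-x+O_2,\qquad\gamma\ne0.
\]
By Lemma \ref{lem:hexagon}, the map $H=(\iota_1\iota_2\iota_3)^2$ satisfies
\[
H^{\pm1}(x)=x\pm P(x,t_1,t_2,t_3)+O_{d+1}
\]
for a non-zero homogeneous polynomial $P$ of some degree $d\ge2$. It fixes the fixed point $\gamma(t_1-t_2+t_3)+O_2$ of $\iota_1\iota_2\iota_3$. So $P$ vanishes when $x=\gamma(t_1-t_2+t_3)$, and consequently $\partial_xP\not\equiv0$. As $\iota_4$ is an involution, the products $\Phi_\pm=\iota_4H^{\pm1}\iota_4$ satisfy
\[
\Phi_\pm'(0)=1\pm\partial_xP(2\gamma t_4,t_1,t_2,t_3)+O_d.
\]

Choose $\bar t\in(-1,1)^4$ at which the middle term is non-zero. The rotation by $2\rho_0$ is minimal. Hence, as $s\to0$, there are odd $q_i\le\eps_0/s$ and integers $p_i$ with $q_is\to\eps_0$ and $p_i-q_i\rho_0\to\eps_0\bar t_i$. Then $t_i=p_i/q_i-\rho_0=s(\bar t_i+o(1))$, and the $p_i/q_i$ are $s$-admissible. For small $s$ one of the two numbers $\Phi_\pm'(0)$ exceeds $1$, contrary to \eqref{eq:word}.
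\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
We use a vanishing discount and a half-relaxed limit, as in the theory of Hamilton--Jacobi equations. Let $\mathscr Q_n$ be non-empty finite sets increasing to $\mathscr Q$. On continuous symmetric functions define
\[
\mathcal A_nW(y)=\min_{\rho=p/q\in\mathscr Q_n}\ \max_{0<j<q}\big[(W+\ell_\rho)(T_\rho^jy)-\ell_\rho(y)\big].
\]
This operator preserves symmetry and is $1$-Lipschitz for the uniform norm. With $\theta_n=1-1/n$, there is thus a continuous symmetric solution of $W_n=\mathcal A_n(\theta_nW_n)$.

If $\max W_n<0$ for some $n$, then $W=\theta_nW_n$ satisfies $\mathcal A_nW<W$. A smooth approximation of $W$ then proves the proposition.

Otherwise $\widetilde W_n=W_n-\max W_n$ satisfies $\widetilde W_n\le\mathcal A_n(\theta_n\widetilde W_n)$ for every $n$. The function
\[
W(y)=\sup\big\{\limsup\widetilde W_n(y_n)\ :\ y_n\to y\big\}
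\]
is symmetric and upper semicontinuous, has maximum $0$, and satisfies \eqref{eq:sub}. Lemma \ref{lem:nosub} excludes this case.
\end{proof}

\section{Local rigidity -- proof of Theorem \ref{thm:local}}

We use the description of the common kernel of all the orbit sums over an interval. It is \cite[Theorem 1.4]{Huang}, together with its extension to distributions given in the same paper.

\begin{known}[Huang]
\label{thm:huang}
Let $\E$ be a non-circular ellipse and $I\subset(0,1/2)$ a non-empty open interval. Let $v$ be a real distribution on $\R/2\pi\Z$ such that $R_\rho v$ is constant for every $\rho\in I\cap\Q$. Then $(1-e^2\sin^2y)\,v$ is a trigonometric polynomial of degree at most $2$.
\end{known}

By \eqref{eq:h0}, infinitesimal isometries correspond to functions $v$ in
\[
\mathcal N=h_0\operatorname{span}\{\cos\psi,\sin\psi,\partial_\psi h_0\}=\frac{\operatorname{span}\{\sin y,\cos y,\sin2y\}}{1-e^2\sin^2y}.
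\]
Orthogonality is understood in $L^2(dy)$, and we put $\|v\|_{-m}=\sup\{\int vg\,dy:\|g\|_{\CC^m}\le1\}$.

\begin{proposition}
\label{prop:linear}
Let $\rho_1\ne\rho_2$ be rationals in $I$. There are a finite set $\F\subset I\cap\Q$ containing them, an integer $m$ and $C>0$ such that, for all $\E\in\K$ and all continuous $v\perp\mathcal N$,
\[
\|v\|_{-m}\le C\Big(|\mu_{\rho_1}(v)|+|\mu_{\rho_2}(v)|+\sum_{\rho\in\F}\|R_\rho v-\mu_\rho(v)\|_{L^1}\Big).
\]
\end{proposition}

\begin{proof}
The estimate persists when $\F$ and $m$ are increased. So it suffices to prove it for the ellipses near a given $\E$.

We begin with an inequality of Lasota--Yorke type \cite{LY}. Work in the coordinate $x$ of Proposition \ref{prop:expansion}, which replaces all norms by equivalent ones. There are a finite smooth partition of unity $(\chi_i)$, rationals $\sigma_i\in I$ with denominators $q_i$, and $\theta<1$, such that $(T_{\sigma_i}^j)'\ge1/\theta$ on the support of $\chi_i$ for $0<j<q_i$. After increasing $\theta$ slightly, the same data work for all nearby ellipses. For a test function $g$,
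\begin{equation}
\label{eq:transfer}
\int vg\,dx=\sum_i\frac{q_i}{2J_{\sigma_i}}\int\chi_ig\,R_{\sigma_i}v\,dx-\int v\,\mathcal Lg\,dx,
\end{equation}
where
\[
\mathcal Lg=\sum_i\sum_{0<j<q_i}\big((\chi_ig)\circ T_{\sigma_i}^{-j}\big)\,(T_{\sigma_i}^{-j})'.
\]
The chain rule gives $\|\mathcal Lg\|_{\CC^m}\le\theta^m(\sum q_i)\|g\|_{\CC^m}+C_m\|g\|_{\CC^{m-1}}$. Fix $m\geq1$ such that $\theta^m\sum q_i\le1/8$.

Let $\|g\|_{\CC^m}\le1$. Mollifying at scale $\eta$, write $g=g_1+g_2$ with
\[
\|g_1\|_{\CC^{m+1}}\le C/\eta,\qquad\|g_2\|_{\CC^m}\le2,\qquad\|g_2\|_{\CC^{m-1}}\le C\eta.
\]
For a small fixed $\eta$ we get $\|\mathcal Lg_2\|_{\CC^m}\le1/2$. Apply \eqref{eq:transfer} to $g_2$, absorb the term $\frac12\|v\|_{-m}$, and use $|\mu_{\sigma_i}(v)|\le C\|v\|_{-m-1}$. Uniformly near $\E$, this gives
\begin{equation}
\label{eq:LY}
\|v\|_{-m}\le C\sum_i\|R_{\sigma_i}v-\mu_{\sigma_i}(v)\|_{L^1}+C\|v\|_{-m-1}.
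\end{equation}

Suppose that, with this $m$, the desired estimate fails for every finite set, constant and neighborhood. Then there are ellipses $\E_n\to\E$ and functions $v_n$ with $\|v_n\|_{-m}=1$ such that, with all objects computed for $\E_n$,
\[
v_n\perp\mathcal N,\qquad\mu_{\rho_1}(v_n),\ \mu_{\rho_2}(v_n)\to0,\qquad\|R_\rho v_n-\mu_\rho(v_n)\|_{L^1}\to0
\]
for each $\rho\in I\cap\Q$. A subsequence converges for $\|\cdot\|_{-m-1}$ to a distribution $v$, which is non-zero by \eqref{eq:LY}. For the ellipse $\E$, all the $R_\rho v$ are constant, $v\perp\mathcal N$, and $\mu_{\rho_1}(v)=\mu_{\rho_2}(v)=0$. Theorem \ref{thm:huang} and parity give
\[
v=\frac{A_0+A_1\sin^2y}{1-e^2\sin^2y}.
\]

We conclude with the monotonicity argument of \cite{Fierobe}. Since $\mu_{\rho_1}(v)=0$, the function $v$ changes sign at exactly one point $y_1\in(0,\pi/2)$. The symmetric function $\phi=\Theta'_{\rho_2}/\Theta'_{\rho_1}$ is strictly monotone on $[0,\pi/2]$. Hence $\int v\,(\phi-\phi(y_1))\,d\Theta_{\rho_1}\ne0$. But this integral is a linear combination of $\mu_{\rho_1}(v)$ and $\mu_{\rho_2}(v)$, a contradiction.
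\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $\F=\{\rho_1,\dots,\rho_N\}$ and $m$ from Proposition \ref{prop:linear}, and let $r=m+10$. By the implicit function theorem, we can move $\Omega$ by an isometry of size $O(\eps)$ so that $v=h_0(h_\Omega-h_0)$ is orthogonal to $\mathcal N$. We still have $\|v\|_{\CC^r}=O(\eps)$.

Let $D=-\Delta$. For $\rho\in\F$, Lemma \ref{lem:bounds} gives
\[
D(\rho)-\mu_\rho(v)\ge\max R_\rho v-\mu_\rho(v)\ge\tfrac12\|R_\rho v-\mu_\rho(v)\|_{L^1(d\Theta_\rho)}.
\]
In particular $|\mu_\rho(v)|\le|D(\rho)|+(D(\rho)-\mu_\rho(v))$. Proposition \ref{prop:linear} yields
\begin{equation}
\label{eq:key}
\|v\|_{-m}\le C_0\Big(|D(\rho_1)|+|D(\rho_2)|+\sum_j\big(D(\rho_j)-\mu_{\rho_j}(v)\big)\Big).
\end{equation}

The density $2J_\rho\Theta'_\rho$ depends continuously on $\rho$ in $\CC^m$, uniformly over $\K$. So we can choose badly approximable numbers $\rho_j'\in I$, independent of $v$ and $\E$, such that
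\[
C_0\sum_j|\mu_{\rho_j}(v)-\mu_{\rho_j'}(v)|\le\tfrac14\|v\|_{-m}.
\]
By Lemma \ref{lem:bounds}, $-\mu_{\rho_j'}(v)\le-D(\rho_j')+C\|v\|_{\CC^4}^2$. Therefore
\[
\tfrac34\|v\|_{-m}\le C_0\Big(|D(\rho_1)|+|D(\rho_2)|+\sum_j\big(D(\rho_j)-D(\rho_j')\big)\Big)+C\|v\|_{\CC^4}^2.
\]
For every $j$, Sobolev's inequality gives
\begin{equation}
\label{eq:interpolation}
\|v\|_{\CC^j}^2\le C\int v\,(1-\partial_y^2)^{j+1}v\,dy\le C\|v\|_{-m}\|v\|_{\CC^{m+2j+2}}.
\end{equation}
With $j=4$ this reads $\|v\|_{\CC^4}^2\le C\eps\|v\|_{-m}$. For small $\eps$ the quadratic term is absorbed, and $d(\Omega,\E)^2\le C\|v\|_{-m}$. The theorem follows.
\end{proof}

\section{The Taylor coefficients at $0$}

We need three facts about the Marvizi--Melrose invariants. The first is classical \cite{MM,Siburg}, and the second is a form of Vig's compactness theorem \cite{Vig}. We prove the versions that we use.

Let $\Omega$ be smooth, and write $\varrho=e^w$. Let $g=h-\eps^2\Gamma$ for a periodic function $\Gamma$, and let $\delta=\eps d$. Integration by parts (compare \cite{OpenAI}) gives $L_h-\int_{\psi-\delta}^{\psi+\delta}g=\eps^3B$, where
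\[
B(\psi,d)=\int_{-d}^d\Big(\Gamma(\psi+\eps t)-\varrho(\psi+\eps t)\,\frac{1-\cos(\eps(d-|t|))}{\eps^2}\Big)dt.
\]
We solve
\begin{equation}
\label{eq:HJ}
B=2/3,\qquad\partial_dB=0
\end{equation}
in formal series $\Gamma=\sum\eps^{2n}\Gamma_n(\psi)$ and $d=\sum\eps^{2n}d_n(\psi)$. At $\eps=0$ we have $B=2\Gamma d-\varrho d^3/3$, so $d_0=\varrho^{-1/3}$ and $\Gamma_0=\varrho^{1/3}/2$. At order $\eps^{2n}$, the equations express $2d_0\Gamma_n$ and $2\Gamma_n-2\varrho d_0d_n$ through earlier terms. The solution therefore exists and is unique. We set
\[
\mathcal I_n=\int_0^{2\pi}\Gamma_n\,d\psi.
\]

Each derivative in $\psi$ comes with a factor $\eps$. Moreover, $B$ is invariant under $(\varrho,\Gamma,d,\eps)\mapsto(t^3\varrho,t\Gamma,d/t,t\eps)$. So $\Gamma_n$ is $\varrho^{(1-2n)/3}$ times a universal polynomial in $w',w'',\dots$ of weight at most $2n$, where $w^{(j)}$ has weight $j$. For $n\ge1$, integration by parts gives
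\begin{equation}
\label{eq:structure}
\mathcal I_n=\int_0^{2\pi}\varrho^{(1-2n)/3}\big(c_n(w^{(n)})^2+\mathcal R_n(w',\dots,w^{(n)})\big)d\psi.
\end{equation}
Each monomial of $\mathcal R_n$ either has weight less than $2n$, or has weight $2n$ and at least three factors. For example, $\Gamma_1=-\Gamma_0''d_0^2/6+(\varrho''-\varrho)d_0^4/120$, whence
\begin{equation}
\label{eq:I1}
\mathcal I_1=-\frac1{1080}\int_0^{2\pi}\varrho^{-1/3}(9+8w'^2)\,d\psi.
\end{equation}

\begin{lemma}
\label{lem:jet}
If two smooth domains satisfy $\beta_\Omega-\beta_{\Omega'}=O(\rho^{2N+5})$, then they have the same perimeter and the same $\mathcal I_0,\dots,\mathcal I_N$.
\end{lemma}

\begin{proof}
Truncate $\Gamma$ after $\Gamma_N$, and put
\[
\Pi_\Omega(\eps)=\int_0^{2\pi}g=|\partial\Omega|-\sum_{n\le N}\eps^{2n+2}\mathcal I_n.
\]
For $0\le d\le\pi/\eps$ we have $B\le Cd-cd^3$, and at $\eps=0$ the maximum of $B$ in $d$ is unique and non-degenerate. Hence $\max_dB=2/3+O(\eps^{2N+2})$, and it is attained at a continuous $d(\psi)=d_0(\psi)+O(\eps^2)$. Averaging over configurations gives, for all $\rho$,
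\[
M_h(\rho)\le\rho\,\Pi_\Omega(\eps)+\tfrac23\eps^3+O(\eps^{2N+5}).
\]
Every $\varphi$ can be written as $\psi-\eps d(\psi)$. So there is an infinite sequence $(\varphi_i)$ all of whose steps attain the maximum. Closing up long pieces of it with one extra step, we obtain the reverse inequality at some $\rho$ comparable to $\eps$.

Compare this with the upper bound for $\Omega'$ at the same $\rho$. We get $\Pi_\Omega-\Pi_{\Omega'}\le O(\eps^{2N+4})$. The same holds with the domains exchanged, so the two polynomials coincide.
\end{proof}

\begin{lemma}
\label{lem:compact}
A family of smooth domains on which the perimeter and each $\mathcal I_n$ are bounded is a bounded family.
\end{lemma}

\begin{proof}
We first check that $c_n\ne0$. By \eqref{eq:structure}, $\pi c_n$ is the coefficient of $s^2j^{2n}$ in $\mathcal I_n$ for $\varrho=1+s\cos j\psi$. To compute it, put $z=j\eps$ and replace the kernel in $B$ by its leading term $(d-|t|)^2/2$; the other terms carry more powers of $\eps$ than of $j$. With $\Gamma=\frac12+sA\cos j\psi+s^2\Gamma^{(2)}+\cdots$, we find
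\[
B=d-\frac{d^3}3+s\,\phi(d)\cos j\psi+s^2\int_{-d}^d\Gamma^{(2)}(\psi+\eps t)\,dt+\cdots,
\]
where $\phi(d)=2A\sin(zd)/z-2(zd-\sin zd)/z^3$.

At order $s$, equations \eqref{eq:HJ} give $\phi(1)=0$. This determines $A$, and then $\phi'(1)=2(z\cot z-1)/z^2$. At order $s^2$ they give
\[
\int_{-1}^1\Gamma^{(2)}(\psi+\eps t)\,dt+\tfrac14\phi'(1)^2\cos^2j\psi=0.
\]
Integrating in $\psi$, we see that $c_n$ is the coefficient of $z^{2n}$ in $-(1-z\cot z)^2/(2z^4)$. All the coefficients of $z^2,z^4,\dots$ in $1-z\cot z$ are positive. So $c_n<0$.

By \eqref{eq:I1}, the function $f=\varrho^{-1/6}$ is bounded in $H^1$, hence in $\CC^{1/2}$. Since $\int f^{-6}=|\partial\Omega|$ is bounded, $f$ is also bounded away from $0$. Thus $w$ is bounded in $H^1$.

Let $n\ge2$ and $X=1+\|w^{(n)}\|_{L^2}$. Interpolation gives
\[
\|w^{(j)}\|_{L^2}\le CX^{\frac{j-1}{n-1}}\quad(1\le j\le n),\qquad
\|w^{(j)}\|_{L^\infty}\le CX^{\frac{j-1/2}{n-1}}\quad(1\le j<n).
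\]
Consider a monomial of $\mathcal R_n$ with weight $\omega$ and $\nu\ge2$ factors. Estimate its two factors of highest order in $L^2$ and the others in $L^\infty$. Its $L^1$-norm is at most $CX^{(\omega-\nu/2-1)/(n-1)}$, and this exponent is less than $2$. Monomials with fewer factors contribute $O(X)$. Since $c_n\ne0$, formula \eqref{eq:structure} bounds $X$.
\end{proof}

\begin{lemma}
\label{lem:span}
Given $m$, $\rho\in(0,1/2)$ and $\eta>0$, there is $N$ with the following property. For each $\E\in\K$, some linear combination $\Lambda$ of the differentials at $h_0$ of $|\partial\Omega|,\mathcal I_0,\dots,\mathcal I_N$, with coefficients bounded over $\K$, satisfies
\[
|\mu_\rho(v)-\Lambda(u)|\le\eta\|v\|_{-m}\qquad\text{for all smooth $u$, where }v=h_0u.
\]
\end{lemma}

\begin{proof}
For the ellipse, the caustics give an exact solution of \eqref{eq:HJ}. Indeed, for the caustic of rotation number $\sigma$, take $g=\sqrt{h_0^2-\lambda}$, $\sin\delta=J_\sigma h_0$ and $\frac23\eps^3=Q_\sigma$, as in Lemma \ref{lem:calibration}. Here $\eps$ is an odd analytic function of $\sqrt\lambda$, with $\eps\sim(ab)^{-1/3}\sqrt\lambda$. By uniqueness, the formal solution is the Taylor series of this one.

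Vary $h_0$ in the direction $u$, with $\eps$ fixed. Since $\partial_dB=0$, the variation $\dot g$ of the formal solution satisfies $2u\sin\delta=\int_{\psi-\delta}^{\psi+\delta}\dot g$. Integrate against the invariant measure $d\Theta_\sigma$. The right side becomes $\sigma\int_0^{2\pi}\dot g$, so as formal series
\[
\frac{J_\sigma}{2K\sigma}\int_0^{2\pi}\frac{v\,dy}{\sqrt{1-k\sin^2y}}=\int_0^{2\pi}u\,d\psi-\sum_n\eps^{2n+2}\,d\mathcal I_n(u).
\]
The prefactor is analytic in $\eps^2$ and non-zero at $0$, and $k-e^2$ is analytic in $\eps^2$ with a simple zero. So each Taylor coefficient at $k=e^2$ of the integral on the left is a finite combination of the differentials, with coefficients continuous in $\E$.

Finally, the Taylor series of $(1-k\sin^2y)^{-1/2}$ at $k=e^2$ converges in $\CC^m$ for $e^2\le k<1$, locally uniformly in $(e,k)$. It remains to truncate it at the value of $k$ corresponding to $\rho$.
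\end{proof}

\section{Global rigidity -- proof of Theorem \ref{thm:global}}

\begin{known}[{OpenAI \cite[Theorem 1.1]{OpenAI}}]
\label{thm:birkhoff}
Let $\Omega$ be a $\CC^\infty$-smooth strongly convex domain. Suppose that its billiard map has an invariant open annulus containing all states with sufficiently small positive reflection angle. Suppose also that there is a homeomorphism from $\mathbb S^1\times(0,1)$ onto this annulus which maps each circle $\mathbb S^1\times\{t\}$ to an essential invariant curve. Then $\Omega$ is an ellipse.
\end{known}

The following consequence is obtained by a standard argument; see \cite[Section 8]{Bialy} and \cite{Siburg}.

\begin{lemma}
\label{lem:limit}
Let $(\Omega_n)$ be a bounded family, and let $\E_n\in\K$ converge to $\E$. Assume that for each rational $\rho\in(0,\rho_*)$ we have $\beta_{\Omega_n}(\rho)=\beta_{\E_n}(\rho)$ for large $n$. Then, along a subsequence and after isometries, $h_{\Omega_n}-h_{\E_n}\to0$ in $\CC^\infty$.
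\end{lemma}

\begin{proof}
After translations, a subsequence converges in $\CC^\infty$ to a smooth strongly convex domain $\Omega$, with support function $h$. By continuity $\beta_\Omega=\beta_\E$ on $[0,\rho_*)$, so $M_h$ is continuously differentiable there.

By Mather's theorem \cite{Mather}, differentiability at a rational $\rho$ gives an invariant graph $p=g_\rho(\varphi)$ made of periodic orbits of rotation number $\rho$. These graphs are disjoint. They are uniformly Lipschitz, by Birkhoff's bounds $\min\partial_2^2L_h\le g_\rho'\le\max(-\partial_1^2L_h)$. The proof of Lemma \ref{lem:calibration} applies to them, and shows that $\int g_\rho=M_h'(\rho)$.

Since $M_h'$ is continuous and $M_h'(0)=\int h$, the family extends to a continuous, strictly decreasing family $(g_\rho)_{0\le\rho<\rho_*}$ of invariant graphs with $g_0=h$. By Theorem \ref{thm:birkhoff}, $\Omega$ is an ellipse. By Theorem \ref{thm:fierobe}, it is isometric to $\E$.
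\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Suppose that the theorem is false. Let $\F_n$ be finite sets increasing to $\Q\cap(0,\rho_*)$. For each $n$ there are non-isometric $\Omega_n$ and $\E_n\in\K$ whose beta functions agree on $\F_n$ and differ by $O(\rho^n)$ at $0$. We may assume that $\E_n$ converges.

By Lemmas \ref{lem:jet} and \ref{lem:compact}, the family $(\Omega_n)$ is bounded. By Lemma \ref{lem:limit}, we may assume that $u_n=h_{\Omega_n}-h_{\E_n}$ tends to $0$ in $\CC^\infty$. As in the proof of Theorem \ref{thm:local}, we also arrange that $v_n=h_{\E_n}u_n\perp\mathcal N$.

Take $\F$ and $m$ from Proposition \ref{prop:linear}, with $I=(0,\rho_*)$. For large $n$, inequality \eqref{eq:key} at $\E_n$ gives
\[
\|v_n\|_{-m}\le C_0\sum_{\rho\in\F}|\mu_\rho(v_n)|.
\]
Apply Lemma \ref{lem:span} to each $\rho\in\F$, with $\eta=1/(2C_0|\F|)$ and a common $N$. For large $n$, the perimeter and $\mathcal I_0,\dots,\mathcal I_N$ agree on $\Omega_n$ and $\E_n$. These are smooth functionals of $h\in\CC^{N+2}$, by \eqref{eq:structure}. So their differentials at $h_{\E_n}$, evaluated on $u_n$, are $O(\|v_n\|_{\CC^{N+2}}^2)$. Using \eqref{eq:interpolation},
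\[
\tfrac12\|v_n\|_{-m}\le C\|v_n\|_{\CC^{N+2}}^2\le C\|v_n\|_{\CC^{m+2N+6}}\,\|v_n\|_{-m}.
\]
As $v_n\to0$ in $\CC^\infty$, this forces $v_n=0$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
Let $S_0$ be the set of $2N$ points given by Theorem \ref{thm:local} for $I=(0,\rho_*)$. If no set $S_0\cup\F_n$ works, we obtain non-isometric pairs $\Omega_n\in\mathscr S$ and $\E_n\in\K$ to which Lemma \ref{lem:limit} applies. Theorem \ref{thm:local} then gives a contradiction for large $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:flexible}}

We first push $\E$ towards the disk of the same perimeter, which lowers all the values of $M$. We then raise each value separately, using narrow bumps placed along periodic orbits.

We may assume that $1/2\in S$ and that $S'=S\setminus\{1/2\}$ is non-empty. We work in the variable $\psi$, and a bar denotes the mean over $\psi$. The disk of radius $\bar h_0$ has the same perimeter as $\E$. By Theorem \ref{thm:fierobe},
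\[
\kappa=\min_{\rho\in S}\big(M_{h_0}(\rho)-2\bar h_0\sin\pi\rho\big)>0.
\]
We will fix a small $\eta>0$ and then a large integer $N$. Put
\[
\omega=\eta/N,\qquad\eps=\eta\,\omega^2.
\]
Constants below do not depend on $\eta$ or $N$.
\vspace{0.2cm}

\textit{Step 1: the bumps.} For irrational $\sigma\in S'$, let $\sigma^-<\sigma<\sigma^+$ be its neighbors among fractions with denominator at most $N$. Their denominators $q^\pm$ tend to infinity, and their sum exceeds $N$. Hence
\begin{equation}
\label{eq:farey}
\sigma^+-\sigma^-=\frac1{q^-q^+}=o(1/N).
\end{equation}
For rational $\sigma\in S$, put $\sigma^\pm=\sigma$.

For $\sigma\in S'$, let $X_\sigma^\pm$ be a periodic orbit of $T_{\sigma^\pm}$ whose starting point is random with law $d\Theta_{\sigma^\pm}$. All these choices are independent. Put $X_{1/2}^\pm=\{0,\pi\}$. Fix a smooth $\chi:\R\to[0,1]$ supported in $[-1,1]$ with $\chi(0)=1$, and define the periodic functions
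\[
b_\sigma(\psi)=\sum_\pm\sum_{x\in X_\sigma^\pm}\chi\Big(\frac{\psi-x}\omega\Big).
\]
The points of one orbit are $c/N$-separated. So for small $\eta$ we have $\|b_\sigma\|_{\CC^j}\le C\omega^{-j}$ for $j\le2$, and $\|b_\sigma\|_{L^1}\le C\eta$.

The following quantity measures the interference between the bumps:
\[
Y=\sum_{\sigma\in S'}\big(b_\sigma(0)+b_\sigma(\pi)\big)+\sum_X\sum_{\sigma\in S}\ \sum_{\rho\in S'\setminus\{\sigma\}}\frac1{|X|}\sum_{x\in X}b_\sigma(T_\rho^{-1}x),
\]
where $X$ runs over the chosen orbits. We claim that
\begin{equation}
\label{eq:Y}
\lim_{\eta\to0}\ \limsup_{N\to\infty}\ \mathbb E\,Y=0.
\end{equation}
Split each $b_\sigma$ according to its two orbits. A term involving two independent orbits, at least one of them random, has expectation $O(\eta)$. A term involving only $\{0,\pi\}$ vanishes for large $N$, since $T_\rho^{-1}\{0,\pi\}$ is disjoint from $\{0,\pi\}$.

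There remain the terms in which one random orbit $X_\sigma^\pm$, of period $q\le N$, occurs twice. The expectation of such a term is at most the measure of
\[
\big\{\theta\in\R/\Z:\operatorname{dist}\big(\Psi_{\sigma^\pm}(\theta),\tfrac1q\Z\big)\le C\omega\big\},
\qquad\Psi_s=\Theta_s\circ T_\rho^{-1}\circ\Theta_s^{-1}-\mathrm{id}.
\]
The analytic function $\Psi_\sigma$ is not constant. Otherwise $T_\rho$ would preserve $\Theta_\sigma'/\Theta_\rho'$, a strictly monotone function of $\sin^2y$. It would then preserve the pair of points $y=0,\pi$, which is false for $0<\rho<1/2$.

Remove a neighborhood of measure $\nu$ of the finitely many critical points of $\Psi_\sigma$. On the remaining intervals, $|\Psi_{\sigma^\pm}'|\ge c_\nu>0$ for large $N$. So the set above has measure at most $\nu+C_\nu q\omega\le\nu+C_\nu\eta$. This proves \eqref{eq:Y}. We fix orbits for which $Y\le\mathbb E\,Y$.
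\vspace{0.2cm}

\textit{Step 2: a family of domains.} Choose $A\ge1$ such that $AJ_\rho h_0\ge1$ for all $\rho\in S'$. Set
\[
c_\sigma=b_\sigma-A\sum_{\rho\in S'\setminus\{\sigma\}}b_\sigma\circ T_\rho^{-1}.
\]
For $t\in[0,3aA]^S$, set
\[
h^t=(1-\eps)h_0+\eps\Big(\bar h_0+\sum_{\sigma\in S}t_\sigma(c_\sigma-\bar c_\sigma)\Big).
\]
Then $\bar c_\sigma=O(\eta)$ and $\|h^t-h_0\|_{\CC^2}=O(\eps\omega^{-2})=O(\eta)$. So $h^t$ defines a strongly convex domain with the same perimeter as $\E$. Put $D_t=M_{h^t}-M_{h_0}$.
\vspace{0.2cm}

\textit{Step 3: $D_t(\rho)<0$ when $t_\rho=0$.} Let $\rho\in S'$, and let $\xi_i$ be as in Lemma \ref{lem:calibration}. Every configuration satisfies
\[
\sin\delta_i=J_\rho h_0(\psi_i)+O(|\xi_i|),\qquad T_\rho^{-1}\psi_{i+1}=\psi_i+O(|\xi_i|+|\xi_{i+1}|).
\]
For $\sigma\ne\rho$, each bump is therefore compensated at the next bounce:
\[
\langle L_{c_\sigma}\rangle\le2\big\langle b_\sigma(\psi_i)-A\,b_\sigma(T_\rho^{-1}\psi_{i+1})\sin\delta_{i+1}\big\rangle\le C\omega^{-1}\langle|\xi|\rangle.
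\]
Jensen's inequality gives $\langle\sin\delta\rangle\le\sin(\pi p/q)$. Moreover,
\[
C\eps\omega^{-1}|\xi|-(1-\eps)c\,\xi^2\le C'\eps^2\omega^{-2}=C'\eps\eta.
\]
Combine these bounds with Lemma \ref{lem:calibration} and let $p/q\to\rho$. We obtain $D_t(\rho)\le-\eps(\kappa-C\eta)$.

For $\rho=1/2$, the value $M_{h^t}(1/2)$ is the diameter $\max_\psi(h^t(\psi)+h^t(\psi+\pi))$. When $t_{1/2}=0$ and $|\psi|\le\pi/2$,
\[
h^t(\psi)+h^t(\psi+\pi)\le(1-\eps)(2a-c\psi^2)+\eps\big(2\bar h_0+C(\eta+Y)+C\omega^{-1}|\psi|\big).
\]
Hence $D_t(1/2)\le-\eps(\kappa-C(\eta+Y))$.
\vspace{0.2cm}

\textit{Step 4: $D_t(\sigma)>0$ when $t_\sigma=3aA$.} Use the orbits $X_\sigma^\pm$ as test configurations. On them $b_\sigma\ge1$, and $2A\sin\delta\ge1$ for large $N$. Since $|\bar h_0-h_0|\le a$,
\[
D_t(\sigma^\pm)\ge\eps\big(3a-2a-C(\eta+Y)\big).
\]
The function $M_{h^t}$ is concave, and $M_{h_0}$ is smooth on $(0,1/2)$. So \eqref{eq:farey} gives
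\[
D_t(\sigma)\ge\eps\big(a-C(\eta+Y)\big)-o(N^{-2}).
\]
Recall that $\eps=\eta^3N^{-2}$. By \eqref{eq:Y}, the signs announced in Steps 3 and 4 hold once $\eta$ is small and $N$ is large.
\vspace{0.2cm}

\textit{Step 5: conclusion.} These strict inequalities persist if each $c_\sigma$ is replaced by a sufficiently $\CC^2$-close trigonometric polynomial. This makes $h^t$ analytic. The Poincar\'e--Miranda theorem then provides $t$ such that $D_t=0$ on $S$.

It remains to check that this domain is not an ellipse. The second Fourier coefficient $\widehat{h_0}(2)$ is non-zero, because $h_0$ is a strictly increasing function of $\cos2\psi$. For small $\eta$,
\[
|\widehat{h^t}(2)|\le(1-\eps)|\widehat{h_0}(2)|+C\eps\eta<|\widehat{h_0}(2)|.
\]
The modulus of this coefficient is invariant under isometries, so the domain is not isometric to $\E$. By Theorem \ref{thm:fierobe} it is not an ellipse. \qed

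\begin{thebibliography}{99}
\bibitem{ADK} A. Avila, J. De Simoi, V. Kaloshin, \textit{An integrable deformation of an ellipse of small eccentricity is an ellipse}, Ann. of Math. 184 (2016).
\bibitem{BBS} S. Baranzini, M. Bialy, A. Sorrentino, \textit{Isoperimetric-type inequalities for Mather's $\beta$-function of convex billiards}, arXiv:2509.06915.
\bibitem{Bialy} M. Bialy, \textit{Mather $\beta$-function for ellipses and rigidity}, arXiv:2209.12765.
\bibitem{BM} M. Bialy, A. E. Mironov, \textit{The Birkhoff--Poritsky conjecture for centrally-symmetric billiard tables}, Ann. of Math. 196 (2022).
\bibitem{BB} W. Blaschke, G. Bol, \textit{Geometrie der Gewebe}, Springer, 1938.
\bibitem{CF} S.-J. Chang, R. Friedberg, \textit{Elliptical billiards and Poncelet's theorem}, J. Math. Phys. 29 (1988).
\bibitem{Fierobe} C. Fierobe, \textit{Spectral rigidity among ellipses, Bialy's conjecture and local extrema of Mather's beta function}, arXiv:2603.09439.
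\bibitem{Huang} G. Huang, \textit{Interior caustics and rigidity near noncircular ellipses}, arXiv:2610.24848.
\bibitem{Kac} M. Kac, \textit{Can one hear the shape of a drum?}, Amer. Math. Monthly 73 (1966).
\bibitem{KS} V. Kaloshin, A. Sorrentino, \textit{On the local Birkhoff conjecture for convex billiards}, Ann. of Math. 188 (2018).
\bibitem{Koval} I. Koval, \textit{Local strong Birkhoff conjecture and local spectral rigidity of almost every ellipse}, arXiv:2111.12171.
\bibitem{LY} A. Lasota, J. A. Yorke, \textit{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. 186 (1973).
\bibitem{MM} S. Marvizi, R. Melrose, \textit{Spectral invariants of convex planar regions}, J. Differential Geom. 17 (1982).
\bibitem{Mather} J. N. Mather, \textit{Differentiability of the minimal average action as a function of the rotation number}, Bol. Soc. Brasil. Mat. 21 (1990).
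\bibitem{OpenAI} OpenAI, \textit{Continuous phase foliations create analytic caustic collars}, with its companion \textit{Rigidity of smooth billiards with a continuous caustic collar}, preprints, September 2026, \url{https://github.com/openai/math}.
\bibitem{Siburg} K. F. Siburg, \textit{The principle of least action in geometry and dynamics}, Lecture Notes in Math. 1844, Springer, 2004.
\bibitem{Sor} A. Sorrentino, \textit{Computing Mather's $\beta$-function for Birkhoff billiards}, Discrete Contin. Dyn. Syst. 35 (2015).
\bibitem{Vig} A. Vig, \textit{Compactness of marked length isospectral sets of Birkhoff billiard tables}, arXiv:2310.05426.
\end{thebibliography}

\end{document}
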